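\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjx}{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Uniquely optimal codes of low complexity\\need not be symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove both conjectures of King, Mixon, Parshall and Wells on the symmetry of optimal codes.
On an explicit convex curve, every size $n\geq9$ admits exactly two optimal codes, and they are disjoint mirror images that can be computed in polynomial time.
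We also show that in metric graphs, the isometry group and the stabilizer of all large uniquely optimal codes can be any finite group and any subgroup.
Further counterexamples include a surface and a homogeneous space, while both conjectures hold in every ultrametric space.
\end{abstract}

\section{Introduction}

Many of the best understood packings are also the most regular ones.
This theme runs through the work of Fejes T\'{o}th~\cite{Toth:64}, and it reappears in the universally optimal configurations of Cohn and Kumar~\cite{CohnK:07} and in the solutions of the sphere packing problem in dimensions $8$ and $24$~\cite{Viazovska:17,CohnKMRV:17}.
To discuss it in general, call a finite subset $C$ of a compact metric space an \textbf{optimal code} if no subset of the same size has a larger minimum distance $\delta(C)$.
Call it \textbf{uniquely optimal} if, in addition, every optimal code of that size is the image of $C$ under an isometry of the space.

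King, Mixon, Parshall and Wells~\cite{KingMPW:26} proposed two conjectures that would account for this regularity.
The first asserts that in any efficiently computable sequence of uniquely optimal codes, almost every member has a nontrivial symmetry, provided the space has one.
The second asserts that the optimal codes with one point fewer retain a partial symmetry.
They verified both for the interval, the circle, orthotopes under the $\infty$-norm, and certain ultrametric spaces and subsets of $\ell^p$.
They also proved the first for metric trees, tested the second on small trees by computer, and suggested that both should be provable for all metric graphs.
To our knowledge, the conjectures have remained open.

In this paper, we show that both conjectures are false.
On a circle with one flat side, the optimal code of \textit{every} size $n\geq9$ is unique up to isometry and efficiently computable, and yet it does not share a single point with its mirror image.
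We then ask whether a natural hypothesis on the space can rescue the conjectures.
For metric graphs, the answer is no: the first conjecture fails as soon as one cycle is allowed, the second already fails for a tree, and optimality places no restriction at all on the stabilizer of a code.
The first conjecture also fails on a polyhedral surface, and both fail in a space whose isometry group is transitive.
On the other hand, both hold for all ultrametric spaces, which we prove by answering a question from~\cite{KingMPW:26}.

The next section determines the optimal codes on the flattened circle.
Section~3 recalls the conjectures and states our main results, Section~4 treats the remaining spaces one at a time, and Section~5 describes what is left open.
No proof requires computer assistance.

\section{A motivating example}
\label{sec.flat}

Let $D\subseteq\mathbb{C}$ denote the boundary of $\{z:|z|\leq1,\ \operatorname{Re}z\leq1/\sqrt2\}$, with Euclidean distance.
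This curve consists of a \textbf{flat side} and a \textbf{round side}, which meet at the \textbf{corners} $e^{\pm i\pi/4}$.
Its length is $\ell:=\sqrt2+3\pi/2$.
An isometry of $D$ extends to a rigid motion of the plane that preserves the flat side, and so the only nontrivial one is complex conjugation $\sigma$.

\begin{theorem}
\label{thm.flat}
For every $n\geq9$, there are exactly two optimal codes of size $n$ in $D$.
They are disjoint, and $\sigma$ exchanges them.
\end{theorem}

The idea is to walk around $D$ in steps of a fixed Euclidean length.
Let $\gamma\colon\mathbb{R}\to D$ be an $\ell$-periodic parameterization by arc length such that $\gamma(0)$ is a corner.
For $\delta\in(0,1/\sqrt2)$, define
\[
F_\delta(s):=\min\{t>s:|\gamma(t)-\gamma(s)|=\delta\}.
\]

\begin{lemma}
\label{lem.step}
The following hold for $0<\delta<\delta'<1/\sqrt2$.
\begin{itemize}
\item[(a)]
$F_\delta(s)$ is Lipschitz in $(s,\delta)$ and strictly increasing in $s$, and $F_{\delta'}(s)-F_\delta(s)\geq\delta'-\delta$.
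\item[(b)]
Given $n\geq2$ and $s_0<\cdots<s_n=s_0+\ell$, the code $\{\gamma(s_j)\}_{j=0}^{n-1}$ has minimum distance at least $\delta$ if and only if $s_{j+1}\geq F_\delta(s_j)$ for every $j<n$.
\item[(c)]
If neither $\gamma(s)$ nor $\gamma(F_\delta(s))$ is a corner, then $F_\delta$ is smooth near $s$, with $F_\delta'(s)>0$ and $F_\delta''(s)\leq0$.
The last inequality is strict if $\gamma([s,F_\delta(s)])$ contains a corner.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\psi:=2\arcsin(1/\sqrt8)<\pi/4$ and $\theta:=\pi/4+\psi<\pi/2$.
Call an arc of $D$ \textit{short} if the tangent direction turns by at most $\theta$ along it.
The chord of a short arc makes an angle of at most $\theta$ with each of its tangents.
Thus, as either endpoint moves inward at unit speed, the length of the chord decreases at a rate between $\cos\theta>0$ and $1$.

We claim that any $p,q\in D$ with $|p-q|<1/\sqrt2$ are the endpoints of a short arc.
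If both are on the flat side, the tangent does not turn, and if both are on the round side, it turns by less than $\psi$.
Otherwise, by symmetry we may write $p=e^{i\pi/4}-iu$ and $q=e^{i\beta}$ with $u\geq0$ and $\beta\in[\pi/4,\pi]$.
Then
\begin{equation}
\label{eq.corner}
|p-q|^2=(u+X)^2+Y^2,
\qquad
X:=\sin\beta-\tfrac1{\sqrt2},
\qquad
Y:=\tfrac1{\sqrt2}-\cos\beta.
\end{equation}
Since $Y<1/\sqrt2$, we have $\beta<\pi/2$ and $X\geq0$.
Hence $|e^{i\pi/4}-q|\leq|p-q|$, which gives $\beta-\pi/4<\psi$.
The tangent turns by $\beta<\theta$ between $p$ and $q$, as claimed.

For $p=\gamma(s)$ and $q=\gamma(F_\delta(s))$, the short arc must be $\gamma([s,F_\delta(s)])$, since otherwise all of $D$ would be within $\delta$ of $p$.
The above bounds on rates then give
\[
\delta'-\delta\leq F_{\delta'}(s)-F_\delta(s)\leq(\delta'-\delta)/\cos\theta.
\]
For $s<t<F_\delta(s)$, they also give $F_\delta(s)=F_{\delta-\eta}(t)$ for some $\eta\in(0,t-s]$.
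This proves (a).

In (b), necessity follows from the definition of $F_\delta$.
For sufficiency, suppose $i<j<n$ and $|\gamma(s_i)-\gamma(s_j)|<\delta$.
One of the two arcs between these points is short, and so either $F_\delta(s_i)>s_j\geq s_{i+1}$ or $F_\delta(s_j)>s_i+\ell\geq s_{j+1}$.

For (c), note that a short arc contains at most one corner in its interior.
If there is none, then $F_\delta(s)-s$ is locally constant.
If there is one, then \eqref{eq.corner} shows that the endpoints are related by
\[
u=U(\beta):=S-X,
\qquad
S:=\sqrt{\delta^2-Y^2}>0,
\]
where $\beta\in(\pi/4,\pi/2)$.
Since $S\leq\delta<1/\sqrt2<\sin\beta$, we have
\[
U'=-\frac{Y\sin\beta}{S}-\cos\beta<0,
\qquad
U''=\sin\beta-\frac{\sin^2\beta+Y\cos\beta}{S}-\frac{Y^2\sin^2\beta}{S^3}<0.
\]
The first two derivatives of $U^{-1}$, namely $1/U'$ and $-U''/(U')^3$, are negative as well.
Depending on which corner is crossed, $F_\delta(s)$ locally equals $a+U(b-s)$ or $a+U^{-1}(b-s)$ for constants $a$ and $b$, and (c) follows.
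\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.flat}]
Let $\delta$ be the minimum distance of an optimal code of size $n$.
Then $\delta\leq\ell/9<1/\sqrt2$.
Write $F:=F_\delta$, and let $F^n$ denote the $n$th iterate.
We have
\begin{equation}
\label{eq.displacement}
F^n(s)-s\geq\ell\qquad\text{for every }s\in\mathbb{R}.
\end{equation}
Indeed, otherwise $F_{\delta'}^n(s)<s+\ell$ for some $s$ and some $\delta'>\delta$ by continuity, and Lemma~\ref{lem.step}(b) produces a better code.

Now take any optimal code $C=\{\gamma(s_j)\}_{j=0}^{n-1}$, where $s_0<\cdots<s_n=s_0+\ell$.
Then
\[
s_0+\ell=s_n\geq F(s_{n-1})\geq\cdots\geq F^n(s_0)\geq s_0+\ell.
\]
Since $F$ is strictly increasing, it follows that $s_{j+1}=F(s_j)$ for every $j$.
This has two consequences.
First, an optimal code is determined by any one of its points, and so distinct optimal codes are disjoint.
Second, $s_0$ minimizes the left-hand side of \eqref{eq.displacement}.
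If $C$ contained no corner, then Lemma~\ref{lem.step}(c) and the chain rule would give $(F^n)''(s_0)<0$, which cannot happen at a minimum.
Thus, every optimal code contains a corner, and so it equals $C$ or $\sigma C$.

It remains to rule out $C=\sigma C$.
In this case, $C$ contains both corners, and so it divides the flat side into $a$ equal pieces and the round side into $b$ equal pieces.
Then
\[
\delta^2=\tfrac{2}{a^2}=2-2\cos\tfrac{3\pi}{2b}
\]
is both a rational number and an algebraic integer.
This contradicts $0<\delta^2<1$.
\end{proof}

One might try to blame this asymmetry on some special feature of $D$:
\begin{itemize}
\item
Its isometry group has only two elements, and its metric is not geodesic.
\item
It is one-dimensional.
\item
It has distinguished points.
\end{itemize}
The results stated in the next section show that none of these features is necessary.

\section{Main definitions and results}

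The following definitions and conjectures are due to King, Mixon, Parshall and Wells~\cite[Section~3]{KingMPW:26}.

\begin{definition}
Codes $C_1,C_2,\ldots$ of sizes $n_1<n_2<\cdots$ in a metric space $(M,d)$ form a \textbf{unicorn sequence}, and $M$ is a \textbf{unicorn space}, if
\begin{itemize}
\item[(U1)]
$M$ is compact, and a set of finite strings is used to name the points of a dense subset,
\item[(U2)]
the distance between two named points can be computed to within $2^{-k}$ in time polynomial in $k$ and the lengths of the names,
\item[(U3)]
every $C_i$ is uniquely optimal, and
\item[(U4)]
given $i$ and $k$, one can name $n_i$ points that approximate $C_i$ to within $2^{-k}$ in Hausdorff distance in time polynomial in $n_i$ and $k$.
\end{itemize}
The \textbf{symmetry strength} of $M$ is the supremum of those $t\geq0$ for which each $t$-point subset of $M$ is invariant under some nontrivial isometry.
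\end{definition}

In both conjectures, $\{C_i\}$ is a unicorn sequence in a space with nontrivial isometry group.

\begin{conjx}
\label{conj.1}
For all sufficiently large $i$, some isometry $g\neq\id$ satisfies $gC_i=C_i$.
\end{conjx}

\begin{conjx}
\label{conj.2}
Suppose the symmetry strength $t$ is finite.
For all sufficiently large $i$ and each optimal code $C$ of size $n_i-1$, some isometry $g\neq\id$ satisfies $|gC\cap C|>t$.
\end{conjx}

\begin{theorem}
\label{thm.main}
The curve $D$ has a unicorn sequence consisting of codes of all sizes $n\geq9$.
Conjectures~\ref{conj.1} and~\ref{conj.2} both fail for every unicorn sequence in $D$.
\end{theorem}

\begin{proof}
Let a dyadic rational $t\in[0,1)$ name the point $\gamma(\ell t)$.
Then (U1) and (U2) hold, and (U3) is Theorem~\ref{thm.flat}.
For (U4), the optimal code through $\gamma(0)$ is $\{\gamma(F_\delta^j(0))\}_{j=0}^{n-1}$, where $\delta\in(0,\ell/9]$ solves $F_\delta^n(0)=\ell$.
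Thanks to the bounds on rates in the proof of Lemma~\ref{lem.step}, bisection evaluates $F_\delta(s)$ to $b$ bits in time polynomial in $b$.
By Lemma~\ref{lem.step}(a), errors grow by a factor of $2^{O(n)}$ over $n$ iterations, and $\delta\mapsto F_\delta^n(0)$ increases at rate at least $1$.
As such, bisection in $\delta$ with $O(n+k)$ bits of precision finds the code to within $2^{-k}$ in polynomial time.

No nonempty subset of the open upper half-plane is invariant under $\sigma$, and so $D$ has symmetry strength $0$.
Both conjectures then fail, since $\sigma C\cap C=\varnothing$ for every optimal code $C$ of size at least $9$.
\end{proof}

Next, we turn to geodesic spaces with larger isometry groups.
A \textbf{metric graph} is a finite connected graph whose edges are intervals of specified lengths, with the shortest-path distance.
It is \textbf{unit-distance} if all of these lengths are $1$; by subdivision, integer lengths suffice.

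\begin{theorem}
\label{thm.universal}
For every finite group $G$ and subgroup $H\leq G$, there is a unit-distance metric graph with isometry group $G$ that is a unicorn space, and in which every sufficiently large uniquely optimal code has stabilizer conjugate to $H$.
\end{theorem}

Taking $H$ to be trivial, we see that Conjecture~\ref{conj.1} fails for every nontrivial finite isometry group.
Three other natural hypotheses fare no better:

\begin{theorem}
\label{thm.others}
The following hold.
\begin{itemize}
\item[(a)]
Conjecture~\ref{conj.2} fails for a unit-distance metric tree on $8$ vertices.
\item[(b)]
Conjecture~\ref{conj.1} fails for the surface obtained by gluing two copies of a triangle with angles $\pi/2$, $\pi/3$ and $\pi/6$ along their boundaries.
\item[(c)]
Both conjectures fail for a metric on the circle that induces the usual topology and has the usual isometry group $\operatorname{O}(2)$.
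\end{itemize}
\end{theorem}

Finally, it is asked in~\cite[Section~5]{KingMPW:26} whether all unicorn ultrametric spaces have infinite symmetry strength.
They do:

\begin{theorem}
\label{thm.ultra}
In a unicorn ultrametric space, every finite set is fixed pointwise by a nontrivial isometry.
In particular, the symmetry strength is infinite, Conjecture~\ref{conj.1} holds, and Conjecture~\ref{conj.2} holds vacuously.
\end{theorem}

\section{Examples and proofs}

\subsection{Metric graphs}

Our graphs have integer edge lengths, and our unicorn sequences consist of explicit rational points, and so only (U3) needs to be checked.
We refer to an edge that ends in a leaf as a \textbf{whisker}.

\subsubsection{Counting points on edges}

We start by repackaging the linear constraints in~\cite[Section~4.6]{KingMPW:26} and~\cite{GrigorievHLW:21}.
Consider a loopless metric graph with edge lengths $L_e\geq4$.
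An \textbf{offset} assigns to each vertex $v$ an incident edge $e_v$ and a number $x_v\in[0,\frac12]$, with $x_v=\frac12$ if $v$ is a leaf.
Put $s(v,e):=x_v$ if $e=e_v$, and $s(v,e):=-x_v$ for the other edges at $v$.
The \textbf{window} of an edge $e$ with endpoints $u$ and $v$ is the closed interval that remains after trimming length $\frac12-s(u,e)$ from the end at $u$ and $\frac12-s(v,e)$ from the end at $v$.
Its \textbf{capacity} is
\[
c_e:=L_e+s(u,e)+s(v,e).
\]
The window has length $c_e-1$, and so it holds at most $\lfloor c_e\rfloor$ points that are spaced at least $1$ apart.
We call it \textbf{full} if it holds exactly $c_e$ such points.
In that case, the points are uniquely determined, they include both ends of the window, and consecutive ones are exactly $1$ apart.

\begin{lemma}
\label{lem.windows}
A code has minimum distance at least $1$ if and only if it is contained in the windows of some offset, with the points in each window spaced at least $1$ apart.
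Distinct windows are disjoint.
\end{lemma}

\begin{proof}
Given such a code $C$, put $x_v:=\max(0,\frac12-d(v,C))$, and if $x_v>0$, let $e_v$ be an edge at $v$ that contains the code point nearest to $v$.
Every other code point is at distance at least $\frac12+x_v$ from $v$, and so the windows cover $C$.
Raising $x_v$ to $\frac12$ at the leaves only enlarges the windows.
Conversely, a path that joins the windows of distinct edges $e$ and $e'$ through a common vertex $v$ has length at least $1-s(v,e)-s(v,e')\geq1$.
Any other simple path between points of windows either stays in one window or contains an entire edge.
\end{proof}

\subsubsection{Codes from matchings}

Grigoriev, Hartmann, Lendl and Woeginger~\cite{GrigorievHLW:21} related codes in unit-distance graphs to matchings and independent sets in order to determine the complexity of finding large codes.
The following construction is in the same spirit, but it identifies \textit{all} of the optimal codes.

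Let $B$ be a connected loopless graph, possibly with multiple edges, in which each vertex has type $1$ or type $2$ and no two vertices of type $1$ are adjacent.
Give each edge between types $i$ and $j$ an integer length congruent to $i+j$ modulo $6$.
To each vertex of type $i$, attach one or more whiskers with integer lengths congruent to $i$ modulo $6$.
Let $M$ denote the resulting metric graph.
A \textbf{mixed matching} is a perfect matching of $B$ in which each edge joins vertices of different types.

\begin{lemma}
\label{lem.matchings}
Suppose $B$ has a mixed matching, and select $m\geq29$ with $m\equiv5\bmod6$.
There is a size $n_m$ for which the optimal codes in $M$ have minimum distance $6/m$ and are in bijection with the mixed matchings.
The bijection assigns to each vertex of $B$ the edge that contains its nearest code point.
\end{lemma}

\begin{proof}
Multiply all lengths by $m/6$.
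Put $r_v:=\frac13$ for vertices of type $1$ and $r_v:=\frac16$ for vertices of type $2$.
By our congruences, there are integers $b_e$, independent of the offset, such that
\[
c_e=\begin{cases}
b_e+r_u+r_v+s(u,e)+s(v,e)&\text{if $e$ is an edge of $B$ joining $u$ and $v$,}\\
b_e+r_v+s(v,e)&\text{if $e$ is a whisker at $v$.}
\end{cases}
\]
Put $n_m:=\sum_eb_e+|V(B)|/2$.
Given a mixed matching $\mu$, let $e_v$ be the edge of $\mu$ at $v$ and put $x_v:=r_v$.
Then $c_e=b_e+1$ for $e\in\mu$ and $c_e=b_e$ otherwise.
Filling every window gives a code $C_\mu$ of size $n_m$ and minimum distance $1$, from which $\mu$ is recovered as stated.

Conversely, take any code $C$ of size $n_m$ with $\delta(C)\geq1$, along with an offset from Lemma~\ref{lem.windows}.
Define the \textit{excess} of $e$ to be the number of points in its window minus $b_e$.
Whiskers have excess at most $0$, and edges of $B$ have excess at most $1$.
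If $s(v,e)>r_v$ for an edge $e$ of $B$, then $e=e_v$, and the whiskers at $v$ have negative excess.
The edges of this kind and the whiskers therefore have total excess at most $0$.
Any other edge $e$ of excess $1$, with endpoints $u$ and $v$, satisfies
\[
1\leq r_u+r_v+s(u,e)+s(v,e)\leq2(r_u+r_v)\leq1.
\]
Hence $u$ and $v$ have different types, $e=e_u=e_v$, $x_u=r_u$ and $x_v=r_v$.
In particular, these edges form a matching $\mu$.
Since the total excess is $|V(B)|/2$, this matching is perfect, and the offset is the one that defines $C_\mu$.
Every window must then be full, i.e., $C=C_\mu$.
\end{proof}

\begin{example}
Take a circle of circumference $6$, and attach whiskers of lengths $1$ and $2$ at antipodal points.
There are two mixed matchings, and the only nontrivial isometry exchanges them.
Thus, Conjecture~\ref{conj.1}, which holds for trees~\cite[Section~4.6]{KingMPW:26}, fails for a graph with a single cycle.
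\end{example}

To prescribe the isometry group, we use Frucht's encoding of a Cayley graph~\cite{Frucht:39}.

\begin{proof}[Proof of Theorem~\ref{thm.universal}]
We build $B$ as follows:
\begin{itemize}
\item[(i)]
Take a vertex for each $g\in G$, and for each $g,h\in G$ with $h\neq\id$, take a path $g,p_{g,h},q_{g,h},gh$.
Also take a triangle $o_2,t,t'$.
All of these vertices have type $2$.
\item[(ii)]
Give each of these vertices except $o_2$ its own pendant neighbor of type $1$.
\item[(iii)]
Take a vertex $o_1$ of type $1$.
For each left coset $X\in G/H$, take a path $o_1,a_X,b_X,o_2$, where $a_X$ has type $2$ and $b_X$ has type $1$, and join $a_X$ to every $g\in X$.
\end{itemize}
A mixed matching must use all of the edges in (ii).
It matches $o_1$ to some $a_X$, which forces it to match $b_X$ to $o_2$, and $a_Y$ to $b_Y$ for each $Y\neq X$.
Now $G$ acts faithfully on $B$ by left multiplication on the labels $g$ and $X$, and the mixed matchings form a copy of the $G$-set $G/H$.

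Give each edge between types $i$ and $j$ length $i+j$.
Number the $G$-orbits of vertices, and if a vertex of type $i$ is in the $k$th orbit, give it four whiskers with lengths in $i+24k+\{0,6,12,18\}$.
An isometry of the resulting metric graph $M$ induces an automorphism $\phi$ of $B$ that preserves each orbit, and the isometry is determined by $\phi$.
The paths in (i) force $\phi(gh)=\phi(g)h$, and so $\phi$ acts on $G$ by a left multiplication, which in turn determines $\phi$ on the rest of $B$.
Thus, the isometry group of $M$ is $G$.
By Lemma~\ref{lem.matchings}, the optimal codes of size $n_m$ form one orbit, with stabilizers conjugate to $H$.
In particular, $M$ is a unicorn space.

It remains to show that there are no other large uniquely optimal codes.
Let $C$ be uniquely optimal, and so large that the real number $m:=6/\delta(C)$ is at least $29$.
Multiply all lengths by $m/6$ and apply Lemma~\ref{lem.windows}.
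Since $G$ is finite, there are only finitely many optimal codes of size $|C|$.
It follows that every window is full.
Otherwise, we could reposition its points in infinitely many ways or, if it is empty, move another code point to anywhere inside of it.

Fix a vertex $v$ of $B$ of type $i$.
At least three of its whiskers differ from $e_v$, and for each of them, $c_e=L_e+\frac12-x_v$ is an integer.
Two of these three lengths differ by $m$.
Hence $m$ is an integer, and
\[
x_v\equiv\tfrac12+\tfrac{im}{6}\pmod1.
\]
Since $x_v\in[0,\frac12]$, type $1$ rules out $m\equiv1,2\bmod6$, while type $2$ rules out $m\equiv4\bmod6$.

\textbf{Case I:}
$m\equiv0\bmod3$.
Then every vertex $v$ of type $2$ has $x_v=\frac12$, and so it belongs to $C$.
In particular, $o_2,t,t'\in C$, and so each code point off the triangle is at distance at least $1$ from the entire triangle.
Sliding all of the code points on the triangle around it by a common amount produces infinitely many optimal codes, a contradiction.

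\textbf{Case II:}
$m\equiv5\bmod6$.
Then $x_v=r_v$ for every vertex $v$ of $B$.
Since every window is full, we have
\[
|C|=\sum_ec_e=\sum_eL_e-\sum_v(\deg(v)-2)x_v,
\]
with sums and degrees taken in $M$.
The same formula gives the size of $C_\mu$, and so $|C|=n_m$.
\end{proof}

\subsubsection{A tree}

The computations in~\cite{KingMPW:26} support Conjecture~\ref{conj.2} for trees on at most $7$ vertices, using the unicorn sequence of codes that contain every vertex.
We use one more vertex and a different sequence.

\begin{proof}[Proof of Theorem~\ref{thm.others}(a)]
Join $u$ and $v$ by a central edge of length $1$, and attach whiskers of lengths $1$ and $2$ to each.
The only nontrivial isometry $\sigma$ exchanges the two halves, and so the symmetry strength is $0$.
Select an integer $k\geq4$ and multiply all lengths by $k+\frac13$.
The short whisker $e$ and the long whisker $e'$ at $w\in\{u,v\}$, and the central edge $f$, have capacities
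\[
k+\tfrac56+s(w,e),
\qquad
2k+1+\tfrac16+s(w,e'),
\qquad
k+\tfrac13+s(u,f)+s(v,f).
\]
Given a code $C$ with $\delta(C)\geq1$, let $3k+1+E_w$ denote the number of points in the two whisker windows at $w$, and let $k+E_f$ denote the number in the central window.
Then
\[
|C|=7k+2+E_u+E_v+E_f.
\]
We have $E_w\leq1$, with equality only if $e_w$ is the short whisker, $x_w=\frac16$, and both whisker windows at $w$ are full.
We also have $E_f\leq1$.
If $E_f=1$, then $e_u=e_v=f$ and $\max(x_u,x_v)\geq\frac13$, and so $E_u+E_v\leq-1$.

Thus, $|C|\geq7k+3$ implies that $E_f\leq0$ and that $E_w=1$ for some $w$, and so $\delta(C)=1$.
It follows that every code of size at least $7k+3$ with $\delta(C)\geq1$ is optimal.
Size $7k+4$ requires $E_u=E_v=1$ and $E_f=0$.
This determines the offset, and all five windows are full.
Hence there is exactly one optimal code of size $7k+4$, and these codes form a unicorn sequence.

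For size $7k+3$, keep the offset and the whisker points at $v$, but take $x_u=0$.
The remaining windows have capacities $k+\frac56$, $2k+\frac76$ and $k+\frac16$, and we place $k$, $2k+1$ and $k$ points in them.
The admissible placements contain a nonempty open set, while $\sigma C\cap C\neq\varnothing$ only on a finite union of hyperplanes.
As such, some optimal code of size $7k+3$ is disjoint from its image under $\sigma$.
\end{proof}

\subsection{The two-sided triangle}

Let $\mathcal{E}:=\mathbb{Z}[e^{2\pi i/3}]$ denote the Eisenstein integers, and let $L:=2\sqrt{-3}\,\mathcal{E}$, a sublattice of index $12$.
Put
\[
\Gamma:=\{z\mapsto\zeta z+\lambda:\zeta^6=1,\ \lambda\in L\},
\qquad
M:=\mathbb{C}/\Gamma,
\]
with the quotient metric.
Then $M$ consists of two copies of the triangle with vertices $0$, $\sqrt{-3}$ and $1+\sqrt{-3}$, glued along their boundaries.
The centers of the rotations in $\Gamma$ make up $2\mathcal{E}\cup\sqrt{-3}\,\mathcal{E}$.
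For each $k\in\{2,3,6\}$, the centers whose stabilizer has order $k$ form one $\Gamma$-orbit, which consists of $6/k$ cosets of $L$.

Complex conjugation induces an isometry $\sigma$ that exchanges the two triangles, and it is the only nontrivial one.
Indeed, an isometry fixes the three vertices since their angles differ, and the distances to these vertices determine a point up to $\sigma$.
Continuity then leaves only $\id$ and $\sigma$.

The codes below are the vertex sets of chiral triangulations of the kind studied by Goldberg~\cite{Goldberg:37} and Thurston~\cite{Thurston:98}.
They are quotients of the lattice codes in~\cite{ConnellyD:14,KingMPW:26}, and as in those papers, optimality comes from the theorem of Thue and Fejes T\'{o}th~\cite{Toth:40,Toth:64}:

\begin{proposition}
\label{prop.thue}
A doubly periodic subset of $\mathbb{C}$ with minimum distance at least $\delta$ is no denser than $\delta\mathcal{E}$, with equality only if it is congruent to $\delta\mathcal{E}$.
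\end{proposition}

The new difficulty is that the preimage of a code in $M$ can contain tight clusters around the centers of rotation.

\begin{lemma}
\label{lem.triangle}
For every prime $p\equiv1\bmod3$, there are exactly two optimal codes of size $2p+2$ in $M$.
They have four points in common, and $\sigma$ exchanges them.
\end{lemma}

\begin{proof}
Put $n:=2p+2$ and $\delta:=1/\sqrt p\leq1/\sqrt7$.
Up to units, exactly two elements $z\in\mathcal{E}$ satisfy $|z|^2=p$, and they are conjugate and coprime.
For either one, the lattice $z^{-1}\mathcal{E}$ is $\Gamma$-invariant and consists of $12p$ cosets of $L$, six of which consist of centers.
Thus, $C_z:=(z^{-1}\mathcal{E})/\Gamma$ has size $(12p-6)/6+3=n$ and minimum distance at least $\delta$.
Also, $\sigma C_z=C_{\bar z}$, and $C_z\cap C_{\bar z}=\mathcal{E}/\Gamma$ has four points.
It suffices to show that every code $C$ of size $n$ with $\delta(C)\geq\delta$ is one of these two.

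Let $P\subseteq\mathbb{C}$ be the preimage of $C$, and note that points in distinct $\Gamma$-orbits of $P$ are at least $\delta$ apart.
Around each center of order $k$, draw the open disk of radius $\delta/(2\sin\frac\pi k)\leq\delta$.
These disks are disjoint, and every nontrivial element of $\Gamma$ moves each point outside of them by at least $\delta$.
Furthermore, each disk meets at most one orbit in $P$.
To see this, take two points of the disk, and apply a rotation in $\Gamma$ to one of them so that they subtend an angle of at most $\pi/k$ at the center.
Their distance is then less than $\delta$, since for $k=2$ the disk has diameter $\delta$, and for $k\geq3$ the angle is at most $\pi/3$.

Now delete all but one point of $P$ from each disk that meets $P$, doing so $L$-periodically, and call the result $P'$.
Distinct centers of the same order are at least $\sqrt3>3\delta$ apart, and so $P'$ has minimum distance at least $\delta$.
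An orbit that meets the disks of order $k$ contributes $6/k$ cosets of $L$ to $P'$, and every other orbit contributes $6$.
The number of cosets in $P'$ is therefore at least
\[
6n-3-4-5=12p.
\]
By Proposition~\ref{prop.thue}, it is at most $12/\delta^2=12p$.
Hence every disk meets $P$, and $P'$ is congruent to $\delta\mathcal{E}$, no matter which points we chose to keep.

If a disk contained two points of $P$, we would obtain two copies of $\delta\mathcal{E}$ that share all but one of their $12p$ cosets.
This is impossible, since the intersection of distinct translated lattices of equal density has at most half of that density.
Thus, $P$ meets each disk in its center alone, and $P=P'$.
Since $0\in P$, we may write $P=z^{-1}\mathcal{E}$ for some $z\in\mathbb{C}$ with $|z|^2=p$.
Finally, $P\supseteq2\mathcal{E}+\sqrt{-3}\,\mathcal{E}=\mathcal{E}$, and so $z\in\mathcal{E}$.
\end{proof}

Name the points of $\mathbb{Q}(\sqrt{-3})$ by their rational coordinates.
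The $i$th prime $p\equiv1\bmod3$ and a corresponding $z$ can be found by exhaustive search in time polynomial in $p$, and so the codes in Lemma~\ref{lem.triangle} give a unicorn sequence.
This proves Theorem~\ref{thm.others}(b).

\subsection{The circle}

For $t\in\mathbb{R}/\mathbb{Z}$, let $\|t\|$ denote the usual distance from $t$ to $0$, and let $\dist$ denote the usual distance to a set.
We will design an invariant metric that rewards, at each of a sequence of scales, the differences of one irregular polygon.

Fix $j\in\mathbb{N}$ and put $n=n_j:=32^j$.
Let $C_j\subseteq\mathbb{R}/\mathbb{Z}$ consist of $n$ points, starting from $0$, whose consecutive gaps are
\[
w_a:=\frac{1+4^{-n-a}}{\sum_{b=1}^n(1+4^{-n-b})},
\qquad a=1,\ldots,n.
\]
Then $|w_a-\frac1n|\leq4^{-n}/n$.
By the uniqueness of base-$4$ expansions,
\begin{equation}
\label{eq.digits}
\text{the sum }\textstyle\sum_ak_aw_a\text{ determines the coefficients }k_a\in\{0,1,2,3\}.
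\end{equation}
Let $K_j$ consist of the nonzero differences of points of $C_j$, together with all $t$ such that $\|t\|\geq\frac7{2n}$.
Let $R_j$ be the subgroup of order $n+1$, put $\lambda_j:=1-\frac1{4n^2}$, and define
\begin{align*}
h_j(t)&:=\max\big(1-\dist(t,K_j),\ \lambda_j-\dist(t,R_j\setminus\{0\})\big),\\
f_j(t)&:=\min\big(2n\|t\|,\ h_j(t)\big),\\
d(x,y)&:=\max_{j\in\mathbb{N}}2^{-j}f_j(x-y).
\end{align*}
Observe that $f_j(t)\leq1$, with equality precisely when $t\in K_j$.

\begin{lemma}
\label{lem.metric}
The function $d$ is a metric that induces the usual topology, has isometry group $\operatorname{O}(2)$, and satisfies (U1) and (U2).
For $\lambda\in(\frac12,1]$, we have $d(x,y)\geq\lambda2^{-j}$ if and only if $f_j(x-y)\geq\lambda$.
\end{lemma}

\begin{proof}
The function $h_j$ is even and $1$-Lipschitz with values in $[\frac12,1]$, and so $f_j$ is even, is $2n$-Lipschitz, and vanishes only at $0$.
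If $f_j(s)=2n\|s\|$ or $f_j(t)=2n\|t\|$, then the Lipschitz bound gives $f_j(s+t)\leq f_j(s)+f_j(t)$.
Otherwise, this inequality holds because its right-hand side is at least $1$.
Thus, $d$ is a continuous $\operatorname{O}(2)$-invariant metric, and by compactness, it induces the usual topology.
Its isometry group is compact, and so it preserves a probability measure.
This measure is invariant under rotations, and so it is Lebesgue measure.
A homeomorphism that preserves Lebesgue measure is a rotation or a reflection.

Name the dyadic rationals.
To compute $d$ to within $2^{-k}$, only $j\leq k$ matters.
If $n_j\leq k$, we compute $f_j$ exactly.
Otherwise, we replace $C_j$ with the subgroup of order $n_j$, which changes $f_j$ by at most $4^{-n_j}$.
This gives (U2).

For the last claim, suppose $f_j(t)<\lambda$.
Then $\|t\|<4/n_j$, and so every $i<j$ satisfies $2^{-i}f_i(t)\leq2^{-i}\cdot8\cdot32^{i-j}\leq2^{-j-1}$.
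The same bound is immediate for $i>j$, and so $d(t,0)<\lambda2^{-j}$.
The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.others}(c)]
First, we show that $C_j$ is uniquely optimal.
Since $\delta(C_j)\geq2^{-j}$, Lemma~\ref{lem.metric} implies that any optimal code $C$ of size $n$ has all of its nonzero differences in $K_j$.
Each gap of $C$ is then at least $(1-4^{-n})/n$, and since the gaps sum to $1$, each is at most $\frac1n+4^{-n}<\frac7{6n}$.
It follows that each gap is some $w_a$, and that the sum of any two or three consecutive gaps is the length of an arc between points of $C_j$.
By \eqref{eq.digits}, two consecutive gaps have cyclically adjacent indices, and three consecutive gaps have distinct indices.
The indices therefore advance in one direction, and so $C$ is a rotation or reflection of $C_j$.

Next, $\delta(R_j)\geq\lambda_j2^{-j}$.
If $\|t\|<\frac1{n+1}$, then $t\notin R_j\setminus\{0\}$ and
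\[
\dist(t,K_j)>\tfrac{1-4^{-n}}{n}-\tfrac1{n+1}>\tfrac1{4n^2},
\]
and so $f_j(t)<\lambda_j$.
By Lemma~\ref{lem.metric}, every gap in an optimal code of size $n+1$ is at least $\frac1{n+1}$, i.e., the code is a rotation of $R_j$.
Overall, $\{C_j\}$ and $\{R_j\}$ are both unicorn sequences.

By \eqref{eq.digits}, the differences $x-y$ over ordered pairs of distinct points of $C_j$ are all distinct.
Hence $|gC_j\cap C_j|\leq1$ for each nontrivial rotation $g$.
If $g$ is a reflection and $x,y\in gC_j\cap C_j$ are distinct, then $x-y=gy-gx$ forces $y=gx$, and so $|gC_j\cap C_j|\leq2$.
Thus, $\{C_j\}$ violates Conjecture~\ref{conj.1}.
The symmetry strength is $2$, since any two points are exchanged by a reflection, while three or more points with distinct gaps have no symmetry.
Since $|C_j|=|R_j|-1$, the sequence $\{R_j\}$ violates Conjecture~\ref{conj.2}.
\end{proof}

\subsection{Ultrametric spaces}

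As in~\cite[Section~4.7]{KingMPW:26}, we use the fact that the open balls of radius $r$ form a finite partition $\Pi(r)$ of a compact ultrametric space.
The distance between points in two different balls is at least $r$, and it depends only on the balls.

\begin{proof}[Proof of Theorem~\ref{thm.ultra}]
Take a uniquely optimal code $C$ of size $n\geq2$.
Its points lie in distinct members of $\Pi(\delta(C))$, and any $n$ points with this property form an optimal code.
A unicorn space is infinite, and so one of these balls is infinite.
There are then infinitely many optimal codes of size $n$.
Since they form a single orbit, the isometry group is infinite.

This group permutes the finite set $\Pi(r)$, and so some nontrivial isometry preserves every ball in $\Pi(r)$.
Restrict it to a ball on which it is nontrivial, and extend by the identity.
This shows that for every $r>0$, some nontrivial isometry is supported on a single ball of radius $r$.

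Suppose that only the identity fixes the finite set $T$ pointwise.
Then each of these balls meets $T$, and so there is a point $t\in T$ such that arbitrarily small balls around $t$ support nontrivial isometries.
Once such a ball misses $T\setminus\{t\}$, the isometry fixes $T\setminus\{t\}$ and must move $t$.
Let $g$ be one of these isometries, and let $h$ be another whose ball is small enough to miss $gt$ as well.
Then $h$ fixes $gT$ pointwise, and so $g^{-1}hg\neq\id$ fixes $T$ pointwise, a contradiction.
\end{proof}

\section{Discussion}

We have seen that uniqueness and low complexity do not force an optimal code to have any symmetry, full or partial.
Any valid form of Conjectures~\ref{conj.1} and~\ref{conj.2} must therefore restrict the space, and Theorems~\ref{thm.universal} and~\ref{thm.others} exclude several candidate restrictions.

We did not settle the conjectures for smooth spaces.
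Our curve has corners, our graphs have branch points, our surface has cone points, and our metric on the circle is not Riemannian.
Does Conjecture~\ref{conj.1} hold for closed Riemannian manifolds?
Flat manifolds of dimension $8$ or $24$ with finite isometry group seem to be the most accessible test, since~\cite{Viazovska:17,CohnKMRV:17} can be used there to identify optimal codes.

The conjectures also remain open for solid convex bodies in Euclidean space.
In particular, our results do not bear on the specific predictions for the equilateral triangle and the triangular torus that are discussed in~\cite{KingMPW:26}.

Finally, Theorem~\ref{thm.universal} concerns finite groups.
Which compact groups can be the isometry group of a unicorn space in which every large uniquely optimal code has trivial stabilizer?

\begin{thebibliography}{99}

\bibitem{CohnK:07}
H.~Cohn, A.~Kumar,
Universally optimal distribution of points on spheres,
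J.\ Amer.\ Math.\ Soc.\ 20 (2007) 99--148.

\bibitem{CohnKMRV:17}
H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko, M.~Viazovska,
The sphere packing problem in dimension $24$,
Ann.\ of Math.\ 185 (2017) 1017--1033.

\bibitem{ConnellyD:14}
R.~Connelly, W.~Dickinson,
Periodic planar disc packings,
Phil.\ Trans.\ R.\ Soc.\ A 372 (2014) 20120039.

\bibitem{Toth:40}
L.~Fejes T\'{o}th,
\"{U}ber einen geometrischen Satz,
Math.\ Z.\ 46 (1940) 83--85.

\bibitem{Toth:64}
L.~Fejes T\'{o}th,
Regular Figures,
Pergamon, 1964.

\bibitem{Frucht:39}
R.~Frucht,
Herstellung von Graphen mit vorgegebener abstrakter Gruppe,
Compositio Math.\ 6 (1939) 239--250.

\bibitem{Goldberg:37}
M.~Goldberg,
A class of multi-symmetric polyhedra,
T\^{o}hoku Math.\ J.\ 43 (1937) 104--108.

\bibitem{GrigorievHLW:21}
A.~Grigoriev, T.~A.~Hartmann, S.~Lendl, G.~J.~Woeginger,
Dispersing obnoxious facilities on a graph,
Algorithmica 83 (2021) 1734--1749; arXiv:1811.08918.

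\bibitem{KingMPW:26}
E.~J.~King, D.~G.~Mixon, H.~Parshall, C.~Wells,
Uniquely optimal codes of low complexity are symmetric,
J.\ Exp.\ Math.\ 2 (2026) 81--113; arXiv:2008.12871.

\bibitem{Thurston:98}
W.~P.~Thurston,
Shapes of polyhedra and triangulations of the sphere,
Geom.\ Topol.\ Monogr.\ 1 (1998) 511--549.

\bibitem{Viazovska:17}
M.~S.~Viazovska,
The sphere packing problem in dimension $8$,
Ann.\ of Math.\ 185 (2017) 991--1015.

\end{thebibliography}

\end{document}
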